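\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\pd}{\partial}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Quadratically integrable systems in magnetic fields: the generalized Cartesian case and the last two nonstandard classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a charged particle in three-dimensional Euclidean space with two commuting integrals quadratic in the momenta. Nine of the eleven possible classes of leading order terms contain nonstandard pairs, which do not correspond to separable coordinates. Six of these classes have been analyzed before, and we solve the other three. In the generalized Cartesian case, either the magnetic field is constant and the potential is at most quadratic, or there are two cyclic Cartesian coordinates. The first alternative contains systems with no standard pair of integrals. In the other two classes the magnetic field must vanish. The results hold in both classical and quantum mechanics. Together with the earlier work, they complete the classification of classical magnetic systems with nonstandard quadratic integrals and confirm the conjectured special role of Cartesian and cylindrical coordinates.
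\end{abstract}

\section{Introduction}

We investigate Hamiltonian systems with a static magnetic field in the three-dimensional Euclidean space. Such a system is called quadratically integrable if it has two commuting integrals $X_1,X_2$ of second order in the momenta whose leading order terms are linearly independent of each other and of the kinetic energy. First order integrals are included by squaring them. The pair is \emph{standard} if its leading order terms are those associated with one of the eleven orthogonal separable coordinate systems \cite{Makarov}. Otherwise it is \emph{nonstandard}, or generalized.

Nonstandard pairs were first noticed in \cite{MS17}. Marchesiello and \v{S}nobl \cite{MS22} then showed that, up to Euclidean motions and linear combinations, the leading order terms always belong to one of eleven classes (a)--(k). Classes (b) and (e) contain only standard pairs. For the others one has to decide which fields admit the lower order terms needed for integrability.

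Kub\r{u}, Marchesiello and \v{S}nobl \cite{KMS22} did this for the generalized cylindrical and spherical parts of (f) and (a), finding three new systems in the former and none in the latter. Class (i) was solved in \cite{HS}. The rest of (a) and (f), together with (d) and (g), was solved in \cite{HKMS}, and class (j) in \cite{KMS24}. The generalized systems found so far separate in Cartesian or cylindrical coordinates when the magnetic field is switched off. This was conjectured to be a general rule, connected with the two maximal abelian subalgebras of $\mathfrak e(3)$ \cite{KMS22,HKMS,KMS24}.

To our knowledge, the classes (c), (h) and (k) have remained open. Class (k) is the generalized Cartesian one, for which examples go back to \cite{MS17}. Class (c) is the natural place to look for a counterexample to the conjecture, because it contains \v{S}nobl's nonseparable system with a purely scalar potential \cite{Snobl}.

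Here we settle all three classes, for all values of their parameters. We assume only that the fields and the coefficients of the integrals are smooth on an open ball. We prove the following statements.
\begin{enumerate}
\item Suppose that a system has a nonstandard pair of class (k). Then either the magnetic field is constant and the electrostatic potential is a polynomial of degree at most two, or, in suitable Cartesian coordinates and gauge, the Hamiltonian depends on only one coordinate. In the second case there is also a standard pair. In the first case there need not be one.
\item If a system has a pair of class (c) or (h), its magnetic field vanishes identically.
\end{enumerate}

Section \ref{s:eq} introduces the three classes and the determining equations, and explains why the results also hold for operators. In Section \ref{s:k} we solve the generalized Cartesian case, and in Section \ref{s:osc} we exhibit systems in it which have no standard pair. Sections \ref{s:c} and \ref{s:h} exclude magnetic fields in the classes (c) and (h). The consequences for the classification and the conjecture are drawn in Section \ref{s:con}.

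\section{The systems and the determining equations}\label{s:eq}

Let $v=p+A(x)$, $\ell=x\times v$ and $B=\nabla\times A$. The Hamiltonian is
\begin{equation}
H=\tfrac12v^2+W(x).
\end{equation}
In the variables $(x,v)$ the Poisson bracket reads
\begin{equation}
\{f,g\}=\{f,g\}_0-B\cdot(f_v\times g_v),\qquad \{f,g\}_0=f_x\cdot g_v-f_v\cdot g_x .
\end{equation}
We put $X_0=H$ and write, for $\mu=0,1,2$,
\begin{equation}\label{X}
X_\mu=Q_\mu+\sigma_\mu+m_\mu(x),\qquad Q_\mu=\tfrac12v\cdot K_\mu(x)v,\qquad \sigma_\mu=s_\mu(x)\cdot v,
\end{equation}
with symmetric matrices $K_\mu$. Thus $K_0=I$, $\sigma_0=0$ and $m_0=W$. We call the span of the $Q_\mu$ the \emph{net}.

The three classes are as follows (Theorem 1 of \cite{MS22}, reproduced in \cite{HS}). Class (c) has leading order terms
\begin{equation}\label{c}
\begin{split}
&\ell^2+2b\big(\ell_1v_1-(3a-1)\ell_2v_2-2\ell_3v_3\big)\\
&\qquad+3b^2\big((1-4a)v_1^2-(3a^2-2a-1)v_2^2+2(a-1)v_3^2\big),\\
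&a\ell_2^2+\ell_3^2+6ab\,\ell_1v_1+9ab^2(av_3^2+v_2^2),\qquad 0<a\le\tfrac12,\quad b\ne0 .
\end{split}
\end{equation}
Class (h) has leading order terms
\begin{equation}\label{h}
\ell_1v_1+a\ell_2v_2-(a+1)\ell_3v_3+bv_2^2,\qquad v_1^2+\tfrac{2a+1}{a+2}v_2^2,\qquad -\tfrac12<a\le0,\quad b\in\mathbb R .
\end{equation}
In class (k) the matrices $K_1,K_2$ are constant, and the pair is nonstandard exactly when $[K_1,K_2]\neq0$.

The terms of $\{X_\mu,X_\nu\}=0$ quadratic in $v$, together with the Maxwell equation, give a linear system for $(s_1,s_2,B)$:
\begin{equation}\label{E2}
\{\sigma_\mu,Q_\nu\}_0-\{\sigma_\nu,Q_\mu\}_0=B\cdot(K_\mu v\times K_\nu v),\qquad \nabla\cdot B=0 .
\end{equation}
For $\nu=0$ this becomes
\begin{equation}\label{E20}
(v\cdot\nabla)\sigma_\mu=B\cdot(K_\mu v\times v).
\end{equation}
Let $Q+\sigma+m$ be any linear combination of the $X_\mu$. It follows immediately from \eqref{E2} that
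\begin{equation}\label{crit}
\{\sigma,Q_\nu\}_0=0\quad(\nu=0,1,2)\qquad\text{at every point }(x,v)\text{ where }\mathrm dQ=0 .
\end{equation}

In quantum mechanics, let \eqref{X} be the Weyl symbols of three commuting symmetric operators. Their Moyal brackets differ from the Poisson brackets by a single term of order $\hbar^2$. In each summand of that term both symbols are differentiated three times, and three of these six derivatives are with respect to the momenta. The correction therefore has degree at most one in the momenta and does not affect \eqref{E2}, which is all we use for (c) and (h). If the $K_\mu$ are constant, the correction vanishes, because in each summand one symbol is differentiated either three times in $p$, or twice in $p$ and once in $x$. Hence statements 1 and 2 hold in the quantum case as well.

\section{Generalized Cartesian case}\label{s:k}

In this section we expand in the canonical momenta, $X_\mu=Q_\mu(p)+\sigma_\mu(x,p)+m_\mu(x)$, so that now $\sigma_0=A\cdot p$ and $m_0=W+\frac12A^2$. With $D_\mu=(K_\mu p)\cdot\nabla$, the determining equations are
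\begin{align}
&D_\nu\sigma_\mu=D_\mu\sigma_\nu,\label{k2}\\
&D_\nu m_\mu-D_\mu m_\nu+\{\sigma_\mu,\sigma_\nu\}=0,\label{k1}\\
&\{m_\mu,\sigma_\nu\}=\{m_\nu,\sigma_\mu\}.\label{k0}
\end{align}
They keep their form under linear changes of coordinates and changes of basis of the net. A gauge transformation adds $D_\mu\chi$ to $\sigma_\mu$.

We call the system \emph{linear} if in some gauge all $\sigma_\mu$ are affine in $x$ and all $m_\mu$ have degree at most two. In that case $B$ is constant and $\deg W\le2$.

Define $n\neq0$ by $[K_1,K_2]w=n\times w$, and write $K_c=\sum_\mu c_\mu K_\mu$. Then
\begin{equation}\label{Kn}
K_\mu K_cn=K_cK_\mu n .
\end{equation}
If $n,K_1n,K_2n$ are dependent, then $K_cn=0$ for some real $c\ne0$. Either $K_c$ has rank one, or it has rank two, in which case \eqref{Kn} shows that $n$ is a common eigenvector of $K_1$ and $K_2$. The following three cases are therefore exhaustive.

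\subsection{$n$, $K_1n$, $K_2n$ linearly independent}\label{s:k1}

We first examine the complex cubic curve $\Delta(c)=\det K_c=0$ in $\mathbb P^2$. Suppose that $K_c=ee^T$ has rank one. Since $K_cn\neq0$, equation \eqref{Kn} makes $e$ a common eigenvector, so $K_c$ commutes with $K_1$ and $K_2$. This forces $c_1=c_2=0$, which is impossible. Hence at every point of the curve $K_c$ has rank two, and $\adj K_c=kk^T\neq0$, where $k$ spans $\ker K_c$. In particular, the real symmetric matrix $K_1$ has simple spectrum, so $\Delta$ has no repeated factor.

Now let $\tau_\mu(x,p)$ be forms of degree $d\in\{0,1\}$ in $p$ satisfying $D_\nu\tau_\mu=D_\mu\tau_\nu$. We claim that they are affine in $x$, after a gauge transformation if $d=1$.

Let $M(p)$ be the matrix with rows $K_\mu p$, and parametrize the momentum as $p=K_cn$. By \eqref{Kn}, $M(p)=M(n)K_c$, and $M(n)$ is invertible. For real $c$ with $\Delta(c)\neq0$, the $D_\mu$ are independent constant vector fields, so $M(p)^{-1}\tau$ is a gradient. Consequently there is a form $g(x,c)$ of degree $d+2$ in $c$ such that
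\begin{equation}
\nabla g=(\adj K_c)\,M(n)^{-1}\tau,\qquad D_\mu g=\Delta\,\tau_\mu .
\end{equation}

Fix $x$ and put $T_{ijl}=\pd_i\pd_j\pd_lg$. On the curve we have $K_c\nabla g=0$ for all $x$, so the symmetric tensor $T$ is a multiple of $k\otimes k\otimes k$. The ratio
\begin{equation}
L_l=T_{ijl}/(\adj K_c)_{ij}
\end{equation}
is therefore independent of $i,j$, and $K_cL=0$. At each point some denominator is nonzero, so $L_l$ is a regular section of $\mathcal O(d)$ on the curve. Every such section is the restriction of a form of degree $d$, because $H^1(\mathbb P^2,\mathcal O(d-3))=0$ \cite[Theorem III.5.1]{Hart}. Then $K_cL$ has degree at most two and vanishes on a reduced cubic, so it vanishes identically. Thus $L=0$ and $\Delta$ divides $T$.

For $d=0$ this gives $T=0$. For $d=1$ it shows that $g-\Delta\chi$ has vanishing third derivatives in $x$, where $\chi(x)=g(x,(1,0,0))$. Hence $\tau_\mu$, respectively $\tau_\mu-D_\mu\chi$, is affine in $x$, as claimed.

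By \eqref{k2} we may now take the $\sigma_\mu$ affine in $x$. Then $\{\sigma_\mu,\sigma_\nu\}$ is affine in $x$ too. By \eqref{k1}, the claim applies to the second derivatives $\pd_i\pd_jm_\mu$, so the $m_\mu$ are at most cubic. It then applies to the cubic parts of the $m_\mu$, which must vanish. The system is linear.

\subsection{A matrix of rank one and no common eigenvector}\label{s:k2}

After a rotation the net contains $p_1^2$. No two independent members of the net have a common kernel vector, since such a vector would be a common eigenvector. The restriction of the net to $p_1=0$ is therefore two-dimensional, and after another rotation it is spanned by $p_2^2$ and $p_3^2$.

Completing squares gives linear momenta $p,q,r$ and a basis $p^2$, $q^2+2\lambda pr$, $r^2+2\lambda'pq$. Here $\lambda\lambda'\neq0$, again because there is no common kernel. Rescaling $q$ and $r$, we obtain the basis
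\begin{equation}
Q_1=\tfrac12p^2,\qquad Q_2=\tfrac12q^2+pr,\qquad Q_3=\tfrac12r^2+pq .
\end{equation}
In the conjugate coordinates $x,y,z$,
\[
D_1=p\pd_x,\qquad D_2=r\pd_x+q\pd_y+p\pd_z,\qquad D_3=q\pd_x+p\pd_y+r\pd_z .
\]

Write $\sigma_i=f_ip+w_iq+u_ir$ and choose a gauge with $f_1=0$. Setting $p=0$ in \eqref{k2} for the pairs $(1,2)$ and $(1,3)$ shows that $w_1$ and $u_1$ are constant. The same equations then show that $\sigma_2,\sigma_3$ do not depend on $x$.

The $qr$ coefficient for the pair $(2,3)$ is $w_{2,z}=u_{3,y}$, so a gauge function $\chi(y,z)$ removes $w_2$ and $u_3$. The other coefficients give
\begin{equation}
u_2=\phi(y),\quad w_3=\psi(z),\quad f_{2,z}=-\phi',\quad f_{3,y}=-\psi',\quad f_{2,y}=f_{3,z}=:h .
\end{equation}
Hence $h_z=-\phi''$ and $h_y=-\psi''$, so that $\phi'''=\psi'''=\kappa$ is a constant.

The first order equations \eqref{k1} read
\begin{equation}\label{B1}
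\begin{split}
&m_{1,x}=w_1\phi'=u_1\psi',\qquad m_{1,y}=m_{1,z}=0,\\
&m_{2,x}=u_1\phi'-w_1h,\qquad m_{3,x}=w_1\psi'-u_1h,\\
&m_{2,z}=m_{3,x}-\phi'\psi,\qquad m_{3,y}=m_{2,x}-\phi\psi',\qquad m_{2,y}-m_{3,z}=(\phi-\psi)h .
\end{split}
\end{equation}
Applying $\pd_y\pd_z$ to the last equation and using the preceding ones, we find
\begin{equation}
\phi'\phi''+2\kappa\phi=\psi'\psi''+2\kappa\psi .
\end{equation}
Both sides must be constant. The coefficient of $y^3$ is $\frac56\kappa^2$, so $\kappa=0$. It follows that $\phi''=\psi''=0$, that $h$ is constant, and that all $\sigma_i$ are affine.

By \eqref{B1}, $m_{2,y}$ now depends only on $y$ and $m_{3,z}$ only on $z$. Their difference is affine, so both are affine. All other first derivatives of the $m_i$ are affine by \eqref{B1}, and the system is linear.

\subsection{A common eigenvector}\label{s:k3}

A common eigenvector is parallel to $n$, and we rotate it to $e_3$. The upper $2\times2$ blocks of $K_1,K_2$ do not commute, so together with the identity they span all symmetric $2\times2$ matrices. After a rotation about $e_3$, the net is spanned by $p_1^2+\lambda_1p_3^2$, $p_2^2+\lambda_2p_3^2$ and $p_1p_2$, where $\lambda_1+\lambda_2=1$ and $\lambda_2>0$.

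With $(p,q,r)=(p_1,p_2,\sqrt{\lambda_2}\,p_3)$ and $\epsilon=-\lambda_1/\lambda_2$, we use the basis
\begin{equation}
Q_1=\tfrac12(p^2+\epsilon q^2),\qquad Q_2=pq,\qquad Q_3=\tfrac12(q^2+r^2),
\end{equation}
in which $H=X_1+X_3/\lambda_2$. Now $D_1=p\pd_x+\epsilon q\pd_y$, $D_2=q\pd_x+p\pd_y$ and $D_3=q\pd_y+r\pd_z$.

Write again $\sigma_i=f_ip+w_iq+u_ir$. Three coefficients of \eqref{k2} say that $(f_1,f_2,u_3)$ is a gradient, which we remove by a gauge transformation. The remaining coefficients are
\begin{align*}
&f_{3,x}=f_{3,y}=w_{3,x}+\epsilon f_{3,y}=f_{3,x}+w_{3,y}=0,\\
&w_{1,y}=\epsilon w_{3,y},\quad w_{2,y}=w_{3,x},\quad w_{1,x}=\epsilon w_{2,y},\quad w_{2,x}=w_{1,y},\\
&u_{i,z}=u_{i,y}+w_{i,z}=0\quad(i=1,2),\qquad u_{1,y}=u_{2,x},\quad u_{1,x}=\epsilon u_{2,y}.
\end{align*}
Their general solution is
\begin{equation}
\begin{split}
&f_3=\phi(z),\quad w_3=\psi(z),\quad w_i=\alpha_i-c_iz\quad(i=1,2),\quad u_1=U_x,\quad u_2=U_y,\\
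&U=c_1xy+\tfrac12c_2(\epsilon x^2+y^2)+c_3x+c_4y ,
\end{split}
\end{equation}
with constants $\alpha_i,c_j$. From \eqref{k1} we obtain, for $i=1,2$,
\begin{equation}\label{D1}
\begin{split}
&m_3=V(z)-\phi'U,\qquad m_{i,z}=-u_{i,x}\phi-u_{i,y}\psi,\\
&m_{1,y}=m_{2,x}=u_1\psi'-\epsilon u_2\phi',\qquad m_{2,y}=u_2\psi'-u_1\phi',\\
&m_{1,x}=\epsilon m_{2,y}+c_1u_2-c_2u_1 .
\end{split}
\end{equation}
Since $m_{i,z}$ depends only on $z$, the derivatives $m_{i,x}$ and $m_{i,y}$ do not depend on $z$. Equation \eqref{k0} for the pair $(i,3)$ is
\begin{equation}\label{D0}
\phi\,m_{i,x}+\psi\,m_{i,y}+w_iu_2\phi'=u_i(V'-\phi''U).
\end{equation}
This leads to a splitting.
\begin{enumerate}
\item $U\ne0$. Choose $i$ with $\deg u_i=\deg U-1$. The product $u_iU$ has higher degree in $x,y$ than every other term of \eqref{D0}, so $\phi''=0$. Differentiating $m_{1,y}$ and $m_{2,y}$ in \eqref{D1} with respect to $z$ gives $\psi''=0$. Then \eqref{D0} shows that $V'$ is affine. By \eqref{D1} the system is linear.
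\item $U=0$. Then $w_1,w_2,m_1,m_2$ are constant and $m_3=V(z)$. The Hamiltonian depends only on $z$ and the momenta, and $X_1,X_2$ are polynomials in the conserved momenta $p,q$.
\end{enumerate}

In summary, a system with a nonstandard pair of class (k) is linear or has two cyclic Cartesian coordinates. Conversely, any system with cyclic $x_1,x_2$ has both the nonstandard pair $p_1^2,\,p_1p_2$ and the standard pair $p_1^2,\,p_2^2$. This proves statement 1, apart from its last assertion.

\section{An oscillator with only nonstandard integrals}\label{s:osc}

The integrability of quadratic Hamiltonians is classical \cite{Will}. We only need to locate their integrals among the classes. Let $B\ne0$ be constant, let $Fw=B\times w$, and let $W=\frac12x\cdot\Omega x$ with $\Omega$ positive definite. Put
\begin{equation}
\dot v=Fv-\Omega x,\qquad \ddot v=F\dot v-\Omega v,
\end{equation}
and define
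\begin{equation}\label{osc}
X_1=\tfrac12\dot v^2+\tfrac12v\cdot\Omega v,\qquad X_2=\tfrac12\ddot v^2+\tfrac12\dot v\cdot\Omega\dot v .
\end{equation}
If $\mathcal A$ is the matrix of the equations of motion, then $X_j=H\circ\mathcal A^j$ generates the linear flow with matrix $(-1)^j\mathcal A^{2j+1}$. Hence $H,X_1,X_2$ commute. Their leading order matrices are
\begin{equation}
K_1=\Omega-F^2,\qquad K_2=K_1^2+F^T\Omega F .
\end{equation}

Take $B$ along $e_3$ and write $\Omega=\left(\begin{smallmatrix}\Omega_\perp&w\\w^T&\Omega_{33}\end{smallmatrix}\right)$. Then $F^T\Omega F=|B|^2(\adj\Omega_\perp\oplus0)$, and the upper right block of $[K_1,K_2]$ is $-|B|^2(\adj\Omega_\perp)w$. Thus the pair \eqref{osc} is nonstandard whenever $B$ is not a principal direction of $\Omega$.

Assume in addition that the three frequencies are rationally independent, which holds for almost all $(B,\Omega)$. Let $X$ be any integral of order at most two in $v$. Its leading coefficients form a Killing tensor and are polynomial. Equation \eqref{E20} makes its first order coefficients polynomial, and the next determining equation does the same for the scalar term. By nonresonance, $X$ is a polynomial in the three mode energies, and hence in $H,X_1,X_2$.

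The forms $Q_\mu$ are algebraically independent, because their Jacobian is nonzero in each case of Section \ref{s:k}. Comparing degrees in $v$, we conclude that $X$ is an affine combination of $H,X_1,X_2$.

These systems therefore have no standard pair, which completes the proof of statement 1. They also have no first order integral, so by \cite{Benenti} they are not separable in the configuration space.

\section{Generalized conical case}\label{s:c}

For $b=0$ the forms \eqref{c} would belong to conical coordinates. For $b\neq0$ they are the integrals of the Steklov--Lyapunov problem of rigid body dynamics. We use K\"otter's generating function and Lax equation for that problem, see \cite{FB} and the references there. Put
\begin{equation}
\beta=b\,\diag(-1-a,\;2a-1,\;2-a),\qquad Nw=\beta w+x\times w,\qquad Y(t)=(2t+N)v .
\end{equation}
The matrix $\beta$ is traceless with distinct entries $\beta_i$, and nothing else about it will be used. Define $Q_1,Q_2$ by
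\begin{equation}\label{Phi}
\Phi_t=\tfrac12Y(t)\cdot(t-\beta)Y(t)=4t^3Q_0+tQ_1-Q_2 ,
\end{equation}
so that
\begin{equation}\label{KN}
K_1=-\big(N^2+N^TN+(N^T)^2\big),\qquad K_2=N^T\beta N .
\end{equation}
Since $\ell\cdot v=0$, the forms \eqref{c} are $2Q_1+3b^2(a^2-2a+2)v^2$ and $2\Phi_{\beta_1}/(\beta_1-\beta_3)$. Thus \eqref{Phi} generates the net of class (c).

Let $R(t)=(t-\beta)Y(t)$. The Euclidean commutation relations give
\[
\{Y_i(t),Y_j(u)\}_0=\sum_k\epsilon_{ijk}\,\frac{R_k(t)-R_k(u)}{t-u},
\qquad\text{hence}\qquad
\{Y(t),\Phi_u\}_0=\frac{R(u)\times R(t)}{t-u}.
\]
For fixed $t$, the sets $Y(t)=0$ and $R(t)=0$ are therefore invariant under the $\{\,,\}_0$-flows of the net. On both sets $\mathrm d\Phi_t=R(t)\cdot\mathrm dY(t)=0$. By \eqref{crit},
\begin{equation}\label{S}
S_t=t\sigma_1-\sigma_2\quad\text{is constant along these flows on both sets.}
\end{equation}
We shall combine \eqref{S} with the discrete symmetries of the net. To do so, we first continue a local solution of \eqref{E2} to the origin.

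\subsection{Analytic continuation}

Let $Z\subset\mathbb C^3$ be the algebraic set of points where $K_1$ and $K_2$ have a common complex eigenvector. We claim that near a real point outside $Z$ every smooth solution of \eqref{E2} is analytic, and that it continues along every path in $\mathbb C^3\setminus Z$.

The form $B\cdot(Kv\times v)$ vanishes identically only if $K$ commutes with the map $w\mapsto B\times w$. In that case $B$ is zero or an eigenvector of $K$. Near any point outside $Z$, equations \eqref{E20} thus express $B$ linearly through $\nabla s_1,\nabla s_2$, with holomorphic coefficients. Substituting this into \eqref{E20}, differentiated once, and into $\nabla\cdot B=0$, we get a second order system for $s_1,s_2$.

An element of the kernel of its symbol at a complex covector $k\neq0$ satisfies
\[
(k\cdot v)(\hat s_\mu\cdot v)=\hat B\cdot(K_\mu v\times v),\qquad k\cdot\hat B=0 .
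\]
Write $\hat B=k\times\hat A$. Then $k\cdot v$ divides $(K_\mu k\cdot v)(\hat A\cdot v)$ for $\mu=1,2$. Since $k$ is not a common eigenvector, $\hat A$ is parallel to $k$, and so $\hat B=\hat s_\mu=0$.

The symbol is thus injective for all complex $k\ne0$. By the Nullstellensatz the system is of finite type, cf.\ \cite{Spencer}: locally, all derivatives of some high order are linear combinations of lower ones, with holomorphic coefficients. A finite jet of the solution then obeys linear ODEs along lines, which proves the claim.

\subsection{Two special points}\label{s:points}

\emph{The origin.} Here $K_1=-3\beta^2$ and $K_2=\beta^3$. The matrices $I,\beta^2,\beta^3$ span all diagonal matrices, since their determinant is the Vandermonde determinant times $\eta=-\frac12\operatorname{tr}\beta^2\neq0$. Near the origin, some member of the net therefore has simple spectrum and holomorphic eigenvectors $\hat e_i(x)$.

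The $(2,3)$ entry of $[K_1,K_2]$ is
\begin{equation}
(\beta_2-\beta_3)^2(\beta_1-\beta_2)(\beta_1-\beta_3)\,x_1+O(|x|^2),
\end{equation}
and the others follow by cyclic permutation. The axial vector $n(x)$ of the commutator is thus a local coordinate system. Any common eigenvector $k$ satisfies $n\times k=0$, which has two consequences.

First, near the origin $Z$ lies in the three smooth curves $n\times\hat e_i=0$. Their complement in a small ball is simply connected, and holomorphic functions extend across them. So every solution continues to a solution holomorphic at the origin.

Second, at $x=x_1e_1$ with small $x_1\neq0$, the only common eigenvector is $e_1$, up to scale. Indeed, $N$ is block diagonal there and $n\neq0$.

\emph{A triple root.} We have
\begin{equation}
P(t,x)=\det(2t+N)=8t^3+2t(x^2+\eta)+x\cdot\beta x+\det\beta .
\end{equation}
On the real sphere $x^2=-\eta$, the function $P(0,x)$ equals $\beta_i^3$ on the $i$-th axis, so it takes both signs. Hence it vanishes at some point $x_*$ of the sphere which lies on no axis. At this point $P=8t^3$ and $\beta x_*\neq0$.

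We show that $x_*\notin Z$. The matrix $N(x_*)$ is nilpotent, so in some real orthonormal basis it is strictly upper triangular. Let $N_{12}=u_1$, $N_{23}=u_2$ and $N_{13}=u_3$. If $u_1u_2=0$, then $N$ has rank one, and the axial vector $x_*$ of its antisymmetric part is annihilated by its symmetric part $\beta$. This is false, so $u_1u_2\ne0$. By \eqref{KN},
\begin{equation}
K_1=-\begin{pmatrix}0&0&u_1u_2\\0&u_1^2&u_1u_3\\u_1u_2&u_1u_3&u_2^2+u_3^2\end{pmatrix},\qquad
K_2=\frac{u_1u_2}2\begin{pmatrix}0&0&0\\0&0&u_1\\0&u_1&2u_3\end{pmatrix}.
\end{equation}
The matrix $K_2$ has simple spectrum. Its eigenvectors are $(1,0,0)$ and two vectors $(0,k_2,k_3)$ with $k_3\ne0$. None of them is an eigenvector of $K_1$.

\subsection{Vanishing of the magnetic field}

The real points outside $Z$ are dense and $\mathbb C^3\setminus Z$ is connected. It is therefore enough to prove $B=0$ for solutions of \eqref{E2} holomorphic at the origin.

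The rotations by $\pi$ about the axes preserve each $Q_\mu$ and act linearly on these solutions. They form the group $\mathbb Z_2\times\mathbb Z_2$, every character of which is trivial on one of the three rotations. By linearity and cyclic relabelling we may assume that
\begin{equation}\label{sym}
\sigma_\mu(gx,gv)=\sigma_\mu(x,v),\qquad g=\diag(1,-1,-1).
\end{equation}

Near the origin, $P$ has simple roots $t_j(x)$ with $t_j(0)=-\beta_j/2$. Let $k_j(x)$ span the kernel of $2t_j+N$. The two equations $R(\beta_j)=0$ for $v$ likewise determine a line, spanned by $T_j(x)$. Both $k_j$ and $T_j$ can be taken holomorphic and equal to $e_j$ at $x=0$.

\emph{Step 1.} Let $(t,k)$ be one of the pairs $(t_j,k_j)$ or $(\beta_j,T_j)$ with $j\in\{2,3\}$. We show that
\begin{equation}\label{van}
S_{t(x)}\big(x,k(x)\big)=0 .
\end{equation}
The four-dimensional manifold $\mathcal M=\{(x,\lambda k(x)):\lambda\neq0\}$ is locally invariant under the flows of the net. By \eqref{S}, both $t$ and $S_t$ are constant along these flows.

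For $x=x_1e_1$ the matrix $N$ is block diagonal, so $k$ has zero first component. The surface $\Sigma=\{(x_1e_1,\lambda k)\}\subset\mathcal M$ is thus fixed pointwise by the involution
\[
\rho(x,v)=(gx,-gv).
\]
By \eqref{sym}, $\sigma_\mu\circ\rho=-\sigma_\mu$. Hence $S_t=0$ on $\Sigma$.

The map $\rho$ preserves the $Q_\mu$ and reverses the bracket $\{\,,\}_0$. Along $\Sigma$, their Hamiltonian vector fields therefore lie in the $(-1)$-eigenspace of $\rho$, whereas $\Sigma$ is tangent to the $(+1)$-eigenspace. For small $x_1\neq0$ these vector fields span at least a plane, because their spatial components are $K_\mu v$ and $v$ is not a common eigenvector. The flows starting on $\Sigma$ thus fill an open subset of $\mathcal M$, and \eqref{van} follows by analyticity.

\emph{Step 2.} We show that \eqref{van} also holds for $(t_1,k_1)$. Continue the solution to a neighbourhood of $x_*$, along a path avoiding $Z$ and the discriminant of $P$. Since $x_*\notin Z$, it is holomorphic on a full ball around $x_*$.

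The hypersurface $P(t,x)=0$ is smooth at $(0,x_*)$, because $\nabla_xP=2\beta x_*\neq0$ there. A connected neighbourhood of this point in the hypersurface contains all three roots over the points close to $x_*$. For any constant vector $w$, the holomorphic function $S_t\big(x,\adj(2t+N)w\big)$ vanishes on two of these sheets by Step 1. It therefore vanishes on the third. Continuing back to the origin proves the assertion.

\emph{Step 3.} The $k_j$ form a basis, and $s_2\cdot k_j=t_j\,s_1\cdot k_j=-\frac12s_1\cdot Nk_j$. Hence $s_2=-\frac12N^Ts_1$, that is,
\begin{equation}
S_t=\gamma(x)\cdot Y(t),\qquad\gamma=\tfrac12s_1 .
\end{equation}
At $t=\beta_j$ and $v=T_j$ this equals $\gamma_jY_j(\beta_j)$. The factor $Y_j(\beta_j)$ is nonzero unless $P(\beta_j,x)=0$, and $P(\beta_j,x)$ is a nonzero polynomial in $x$. By Step 1, $\gamma_2=\gamma_3=0$.

Equation \eqref{E20} now reads
\begin{equation}\label{last}
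(v\cdot\nabla\gamma_1)\,Y_1(t)=B\cdot(\pd_v\Phi_t\times v).
\end{equation}
The right-hand side is a traceless quadratic form in $v$ for every $t$. Taking the trace gives
\[
\pd_1\gamma_1=0,\qquad(x_2\pd_3-x_3\pd_2)\gamma_1=0 .
\]
Putting $t=\beta_1$ and $v=T_1$ in \eqref{last} gives $T_1\cdot\nabla\gamma_1=0$.

These three directions are generically independent. Indeed, at $x_1=0$ the vector $T_1$ is proportional to
\[
\Big(1,\;-\frac{x_3}{\beta_1-\beta_3},\;\frac{x_2}{\beta_1-\beta_2}\Big),
\]
whose scalar product with $(0,x_2,x_3)$ is a nonzero multiple of $x_2x_3$. So $\gamma_1$ is constant, and \eqref{last} gives $B\cdot(K_\mu v\times v)=0$. Outside $Z$ this forces $B=0$.

We conclude that no system with a nonvanishing magnetic field has a pair of class (c). The terms $\gamma\cdot Y(t)$ with constant $\gamma$, which survive in the argument, are Rubanovsky's gyroscopic terms \cite{FB}. They do not contribute to $B$.

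\section{The class (h)}\label{s:h}

Let $C=\diag(c_1,c_2,c_3)=\diag(1,a,-a-1)$. The numbers
\[
\delta_1=c_3-c_2,\qquad\delta_2=c_1-c_3,\qquad\delta_3=c_2-c_1
\]
are nonzero and have zero sum. The net \eqref{h} is spanned by $Q_0$ and
\begin{equation}
Q_1=\tfrac12v\cdot Cv,\qquad Q_2=\delta_1x_1v_2v_3+\delta_2x_2v_3v_1+\delta_3x_3v_1v_2+\tfrac12v\cdot Ev,
\end{equation}
where $E$ is a constant diagonal matrix. We allow any such $E$, so that the problem is invariant under cyclic permutations of the indices. Put
\[
\tau_1=\delta_2x_2^2-\delta_3x_3^2,\qquad\tau_2=\delta_3x_3^2-\delta_1x_1^2,\qquad\tau_3=\delta_1x_1^2-\delta_2x_2^2 .
\]
We work near a point where all $x_i$ and $\tau_i$ are nonzero. Such points are dense.

The form $Q_1-c_1Q_0$ is critical at $v=e_1$. By \eqref{crit}, the first component of $s_1$ is annihilated by $\pd_1$ and by $\delta_3x_3\pd_2+\delta_2x_2\pd_3$, so it is a function of $\tau_1$. Arguing cyclically,
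\begin{equation}
s_1=\big(\phi_1(\tau_1),\phi_2(\tau_2),\phi_3(\tau_3)\big).
\end{equation}
Equation \eqref{E20} then gives
\begin{equation}\label{Bh}
B_1=\frac2{\delta_1}\big(\delta_2x_2\phi_3'-\delta_3x_3\phi_2'\big)
\end{equation}
and its cyclic permutations. Consequently,
\begin{equation}
0=\nabla\cdot B=-4x_1x_2x_3\sum_i\frac{\delta_i\,\phi_i''(\tau_i)}{x_i}.
\end{equation}
Along a curve on which all $\tau_i$ are constant, we have $\delta_ix_i^2=u+u_i$, with a parameter $u$ and three distinct constants $u_i$. The functions $1/x_i$ are linearly independent on this curve. Hence $\phi_i''=0$, and $\phi_i'=\alpha_i$ are constants.

Next, take \eqref{E2} for the pair $(2,1)$ and subtract $c_1$ times the equation for $(2,0)$:
\begin{equation}
(\delta_3v_2\pd_2-\delta_2v_3\pd_3)\sigma_2=\{\sigma_1,Q_2\}_0+B\cdot\big(K_2v\times(C-c_1)v\big).
\end{equation}
Let $w$ be the first component of $s_2$. The coefficients of $v_1v_2$ and $v_1v_3$ yield, up to terms affine in $x$,
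\begin{equation}
\begin{split}
\pd_2w&=2x_3(\delta_2\alpha_2x_2-\delta_1\alpha_1x_1)-\alpha_3\tau_3-\delta_2x_2B_1,\\
\pd_3w&=2x_2(\delta_3\alpha_3x_3-\delta_1\alpha_1x_1)+\alpha_2\tau_2+\delta_3x_3B_1 .
\end{split}
\end{equation}
Substituting \eqref{Bh}, we see that equality of the mixed derivatives requires
\begin{equation}
\delta_2^2\alpha_2x_2-\delta_3^2\alpha_3x_3=\text{const}.
\end{equation}
Thus $\alpha_2=\alpha_3=0$ and $B_1=0$. By cyclic symmetry $B=0$, which completes the proof of statement 2.

\section{Conclusions}\label{s:con}

We have solved the three outstanding classes of nonstandard commuting quadratic integrals in a magnetic field. Classes (c) and (h) contain no magnetic system. In particular, no magnetic field can be added to \v{S}nobl's system \cite{Snobl} while keeping the leading order terms of its integrals, even if the potential is changed. In class (k), the only systems without a standard pair are linear, and almost every anisotropic oscillator in a constant field is such a system.

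These results can be combined with the list of classes in \cite{MS22} and with the classifications of the other six nonstandard classes in \cite{KMS22,HS,HKMS,KMS24}, which we cite and have not rederived. It follows that every classical quadratically integrable system in Euclidean 3-space with $B\not\equiv0$ satisfies, locally and up to Euclidean motions, at least one of the following:
\begin{enumerate}
\item it has a standard pair of integrals;
\item it belongs to one of the families with leading order terms of class (f), (i) or (j) listed in \cite{KMS22,HS,HKMS,KMS24};
\item its magnetic field is constant and its potential has degree at most two.
\end{enumerate}

According to the cited papers, the generalized families in item 2 separate in Cartesian or cylindrical coordinates in the limit of vanishing magnetic field. The systems in item 3 separate in that limit in the Cartesian coordinates which diagonalize the Hessian of $W$. Thus the rule conjectured in \cite{KMS22,HKMS,KMS24} holds for every family that has no standard pair.

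We have not addressed the systems with standard pairs, which form a separate classification problem. In the quantum case our results settle (c), (h) and (k), but the possible $\hbar$-dependent corrections in the other six nonstandard classes lie outside the scope of this paper.

\end{document}
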